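# Open inflation at the absolute minimum of the Hawking–Turok action

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the no-boundary state can generate long open inflation at tree level, as the absolute maximum of its distribution over Hawking–Turok instantons. The model is a quartic inflaton with nonminimal coupling $\xi$. An exact Bogomolny-type representation of the instanton action gives control beyond slow roll. It implies that the action has an absolute minimum at a finite inflaton value for every $\xi\ge1$, with e-folding number $N>60$ for $\xi\ge15$. For large $\xi$ the minimum is unique and obeys $N=12\xi(\ln 4N-31/12)+O(\ln N)$. The slow roll expansion, evaluated at second order, places the observationally relevant value $N\simeq60$ at $\xi\simeq1.6$. Neither loop corrections nor anthropic weights enter the mechanism.

Keywords: quantum cosmology; open inflation; gravitational instantons

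## 1 Introduction

The singular instanton of Hawking and Turok [1] allows the no-boundary state [2] to create an open inflationary universe without a false vacuum. These instantons form a family labelled by the inflaton value at the regular pole. That value fixes the e-folding number $N$, and hence the density parameter $\Omega$. In the simplest models the weight $e^{-I}$ favours very little inflation, so a universe containing matter was obtained only by anthropic selection. The singularity was itself disputed [3], and several treatments of it were proposed [4, 5, 6].

Bousso and Linde [7] noticed that the boundary term at the singularity makes the action positive for small fields, so that it has a minimum at a finite field. They raised the possibility that this minimum could give a realistic $\Omega$ without anthropic arguments. For power-law potentials, however, they found numerically that it gives practically no inflation. The least-action member of the family was studied further in [6, 8].

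The closest approach to this goal is due to Barvinsky [9], who took an inflaton with a strong nonminimal coupling, $\xi\sim10^4$. He found a logarithmic term in the second order of the slow roll expansion of the action. It produces a local tree-level peak at $N\sim12\xi\ln\xi\sim10^6$, which he rejected as giving too flat a universe. He obtained $N\simeq60$ by adding a one-loop term. That step requires an assumption, because the one-loop expansion diverges at the singularity. The analysis is also confined to slow roll, so it does not compare the peak with the small fields that usually dominate.

The question is still relevant. The preference for short inflation remains a standard objection to the no-boundary state [10], and recent attempts to evade it use other geometries, such as wineglass wormholes [11]. Meanwhile, CMB and DESI data fitted with free spatial curvature give $\Omega_k=1-\Omega=(3.0\pm1.1)\times10^{-3}$ [12]. This fit is compatible with plateau potentials, but these lack the barrier needed to create an open universe by tunneling.

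In this paper we show that the possibility raised in [7] is realized in the model of [9], with no loop term. Sect. 2 specifies the distribution, and Sect. 3 constructs the instanton. In Sect. 4 we write its action as an integral of a square plus a local function of the potential. This identity is the main new tool. In Sect. 5 it excludes small fields from the minimum without any approximation. Sect. 6 gives the second-order expansion with a remainder estimate, and corrects a constant in [9]. Sect. 7 establishes the absolute probability peak, and Sect. 8 evaluates its parameters. Sect. 9 discusses the limits of the result.

## 2 The distribution of open inflationary models

We set $8\pi G=1$ and use the prescription of [4, 9]. The singular point is surrounded by a small sphere that shrinks to it. In the Einstein frame the action and the distribution are

$$
I=\int d^4y\,g^{1/2}\Big[-\frac R2+\frac12(\nabla\phi)^2+V\Big]-\int d^3y\,({}^3g)^{1/2}K,\qquad \rho(\phi_0)\propto e^{-I(\phi_0)},\tag{2.1}
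$$

where $K$ refers to the outward normal. The present curvature is $\Omega^{-1}-1\simeq e^{-2(N-N_0)}$. Here $N_0$ is the number of e-folds between the horizon exit of the present Hubble scale and the end of inflation. A small but nonzero $\Omega_k$ therefore needs $N$ close to 60.

It is convenient to define

$$
x=\sqrt{2/3}\,\phi,\qquad \gamma=\frac{d\ln V}{dx}.\tag{2.2}
$$

To first order in $\gamma$ the action is $-24\pi^2(1-\gamma)/V$ [4, 9]. On a plateau $V\simeq V_\infty(1-ce^{-px})$ this becomes

$$
I\simeq I_\infty\big[1+c(1-p)e^{-px_0}\big],\qquad I_\infty=-\frac{24\pi^2}{V_\infty}.\tag{2.3}
$$

The volume and boundary contributions cancel at $p=1$, as observed in [9]. Near this value the second order decides the shape of the action at large fields. The absolute minimum can be located only if small fields are also under control.

## 3 The Hawking–Turok instanton in a minimal model

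Let $V$ be smooth and positive on $[\phi_0,\infty)$, with $V_\phi$ positive and bounded and $V\to V_\infty<\infty$. For the metric $d\sigma^2+a^2d\Omega_{(3)}^2$ the field equations are

$$
(a^3\dot\phi)^{\textstyle\cdot}=a^3V_\phi,\qquad
\dot a^2=1+\frac{a^2}{3}\Big(\frac{\dot\phi^2}{2}-V\Big),\qquad
\ddot a=-\frac a3(\dot\phi^2+V).\tag{3.1}
$$

At the regular pole $a=0$, $\dot a=1$, $\phi=\phi_0$ and $\dot\phi=0$.

The flux $q=a^3\dot\phi=\int_0^\sigma a^3V_\phi\,d\sigma$ is positive and increasing, and it is bounded on bounded intervals. The solution therefore continues as long as $a>0$. Since $\ddot a\le-V(\phi_0)a/3$, the scale factor is concave and returns to zero at some $\sigma_f\le\pi\sqrt{3/V(\phi_0)}$. There $q$ has a finite positive limit $Q$.

Denote by a prime the derivative with respect to conformal time, $d\tau=d\sigma/a$, and put

$$
h=\dot a,\qquad m=\frac{a\dot\phi}{\sqrt6}=\frac{q}{\sqrt6\,a^2},\qquad E=\frac{a^2V}{3},\qquad s=\sqrt{1+m^2}.\tag{3.2}
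$$

Then (3.1) reads

$$
E=s^2-h^2,\qquad x'=2m,\qquad h'=-E-2m^2,\qquad m'=-2hm+\gamma E.\tag{3.3}
$$

At the pole $h\to1$ and $m\to0$. At the singularity $m\to\infty$, $E\to0$ and $h/s\to-1$. In between, $|h|<s$.

On shell the volume Lagrangian equals $-V$. The boundary term is the limit of $-6\pi^2a^2h$, which equals $\sqrt6\,\pi^2Q=2\pi^2\int a^3\gamma V\,d\sigma$. Hence, exactly,

$$
I=-2\pi^2\int_0^{\sigma_f}a^3V(1-\gamma)\,d\sigma=-18\pi^2\int\frac{1-\gamma}{V}\,E^2\,d\tau .\tag{3.4}
$$

This action is continuous in $\phi_0$. Indeed, the solution depends continuously on $\phi_0$ away from $\sigma_f$. The neighbourhood of $\sigma_f$ contributes uniformly little, because $V(1-\gamma)$ is bounded and a concave $a$ stays small once it has fallen to a small value.

## 4 Exact representation of the action

We complete a square in the manner of Bogomolny [13]. Consider the function

$$
G=\frac13(s+h)^2(2s-h),\qquad \frac{\partial G}{\partial h}=E,\qquad\frac{\partial G}{\partial m}=2m(s+h).\tag{4.1}
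$$

Using (3.3) and $E+2h(s+h)=(s+h)^2$, we find

$$
-G'=E^2+2m^2(s+h)^2-2\gamma m(s+h)E=\Big(1-\frac{\gamma^2}{2}\Big)E^2+2\,\Xi^2,\tag{4.2}
$$

where

$$
\Xi=m(s+h)-\frac{\gamma E}{2}=E\Big(\frac{m}{s-h}-\frac\gamma2\Big).\tag{4.3}
$$

At the pole $G=4/3$. At the singularity $G=E^2(2s-h)/3(s-h)^2\to0$. The integral of (4.2) is therefore $4/3$ on every instanton. Combining this with (3.4) gives

$$
\boxed{\;\Delta\equiv\frac{V_\infty}{18\pi^2}\,(I-I_\infty)=\int\big(P\,E^2+2\,\Xi^2\big)\,d\tau,\qquad P=1-\frac{\gamma^2}{2}-(1-\gamma)\frac{V_\infty}{V}.\;}\tag{4.4}
$$

Thus $I>I_\infty$ whenever $P>0$ on $[\phi_0,\infty)$.

For the Starobinsky potential [14], $V=V_\infty(1-e^{-x})^2$, one has $V_\infty/V=(1+\gamma/2)^2$ and $P=(\gamma^2+\gamma^3)/4$. Every Hawking–Turok instanton of this model therefore has a larger action than the de Sitter sphere of the plateau. This reverses the behaviour of the usual sphere action $-24\pi^2/V(\phi_0)$, which is unbounded below at small fields.

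When $P$ changes sign we also need a lower bound on $m$. Suppose that $V_{xx}\ge-V_x$. Let $\nu=q'/q>0$ and $\mu=m'/m=\nu-2h$. Since $q'\propto a^4V_x$, we have $\nu'=\nu(4h+2mV_{xx}/V_x-\nu)$. Together with (3.3) this gives

$$
\mu'=2+2h^2+6m^2-\mu^2+2m\nu\frac{V_{xx}}{V_x}\ \ge\ 2+2(h-m)^2+\Big(2m-\frac\mu2\Big)^2-\frac54\mu^2 .\tag{4.5}
$$

At the pole $q\propto\sigma^4$, so $\mu\to2$. At $\mu=5/4$ the right-hand side of (4.5) is positive, so $\mu$ never falls to that value. Then $x'=2m\le 8m'/5$, and along the whole instanton

$$
m\ge\frac58\,(x-x_0).\tag{4.6}
$$

## 5 Nonminimal model

We take the model of [9] without a mass term. Its Euclidean Lagrangian is

$$
-\frac12(1+\xi\varphi^2)R+\frac12(\nabla\varphi)^2+\frac\lambda4\varphi^4 ,\tag{5.1}
$$

where $\xi$ is the $|\xi|$ of [9]. We assume $\xi\ge1$ and, by symmetry, $\varphi>0$. The Einstein frame field obeys $d\phi/d\varphi=(1+\xi\varphi^2+6\xi^2\varphi^2)^{1/2}/(1+\xi\varphi^2)$. In terms of

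$$
\zeta=\frac1{\xi\varphi^2},\qquad z=\frac{\zeta}{1+\zeta},\qquad\beta=\frac1{6\xi},\qquad p=\big[1+\beta(1+\zeta)\big]^{-1/2},\tag{5.2}
$$

one has the exact relations

$$
V=\frac{V_\infty}{(1+\zeta)^2},\qquad V_\infty=\frac{\lambda}{4\xi^2},\qquad\frac{d\zeta}{dx}=-p\,\zeta(1+\zeta),\qquad\gamma=2p\zeta .\tag{5.3}
$$

The quantity $\Delta$ depends on $\zeta_0$ and $\xi$, but not on $\lambda$. As in [9], we label an instanton by the slow roll e-folding number of its Lorentzian continuation,

$$
N=\int_0^{\phi_0}\frac{V}{V_\phi}\,d\phi=\frac34\Big[\frac{1+\beta}{\zeta_0}-\ln\Big(1+\frac1{\zeta_0}\Big)\Big].\tag{5.4}
$$

The slope $V_x=2V_\infty\,p\,z(1-z)$ is positive and bounded. Both $p$ and $1-z$ increase with $x$, while $d\ln z/dx=-p>-1$. Hence $V_{xx}>-V_x$, and (4.6) applies.

Substituting (5.3) into (4.4) gives

$$
P=-2(1-p)\zeta+\big[1-2(1-p)^2\big]\zeta^2+2p\zeta^3 .\tag{5.5}
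$$

From $\beta(1+\zeta)p^2=1-p^2\ge2p(1-p)$ we get $2(1-p)\le\beta p(1+\zeta)$. Therefore

$$
\begin{aligned}
\frac P\zeta&\ge\zeta+2p\zeta^2-\beta p(1+\zeta)\big[1+(1-p)\zeta\big]\\
&=\zeta-\beta p-\beta p(2-p)\zeta+p\big[2-\beta(1-p)\big]\zeta^2\ \ge\ \zeta-\beta(1+\zeta),
\end{aligned}
$$

or equivalently

$$
P\ge\frac{z(z-\beta)}{(1-z)^2}.\tag{5.6}
$$

Every instanton eventually enters the region $z<\beta$, where $P$ may be negative. We now show that if it starts far enough from this region, the square in (4.4) compensates pointwise.

Let $z_0\ge\beta e^{24\beta/5}$. At a point with $z<\beta$ we have $x-x_0>\ln(z_0/\beta)\ge24\beta/5$, so (4.6) gives $m>3\beta$. Since $\beta\le1/6$,

$$
\frac m{s-h}>\frac m{2s}>\frac{3\beta}{2\sqrt{1+9\beta^2}}>1.34\,\beta .\tag{5.7}
$$

If $P<0$ at this point, then (5.6) and $\gamma/2\le\zeta$ give

$$
\frac\gamma2+\sqrt{-\frac P2}\ \le\ \frac{z+\sqrt{z(\beta-z)/2}}{1-z}\ \le\ \frac65\cdot\frac\beta2\Big(1+\sqrt{\tfrac32}\Big)<1.34\,\beta .\tag{5.8}
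$$

By (4.3), it follows that $PE^2+2\Xi^2>0$ there. At all other points $P\ge0$, and near the pole $P>0$. We have thus obtained, without a slow roll approximation,

$$
\boxed{\;I(\varphi_0)>I_\infty\qquad\text{whenever}\qquad 1+\xi\varphi_0^2\le6\xi\,e^{-4/(5\xi)}.\;}\tag{5.9}
$$

## 6 Slow roll expansion

We next expand $\Delta$ at small $\zeta_0$. The variables below give one approximation valid on the whole instanton, so no matching is needed. Throughout this section

$$
\epsilon=|\zeta_0|,\qquad\ell=\ln(1/\epsilon),\qquad\bar p=(1+\beta)^{-1/2},
$$

and all estimates are uniform in $0\le\beta\le1/6$.

### 6.1 Uniform approximation of the solution

Put $t=-h/s$. Eqs. (3.3) give

$$
t'=\frac{(1-t^2)\,\Gamma}{s},\qquad\Gamma=1+3m^2-\gamma tms,\qquad E^2d\tau=(1-t^2)\frac{s^5}{\Gamma}\,dt .\tag{6.1}
$$

For small $\gamma$ we have $\Gamma>0$, so $t$ increases from $-1$ to $1$. Define $n=mE$, which is proportional to $qV$, and $w=n/(1-t^2)=m+m^3$. The field equations become

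$$
\frac d{dt}\big[(1+\zeta)^2n\big]=\gamma(1+\zeta)^2(1-t^2)\frac{s^5}\Gamma,\qquad\frac{dx}{dt}=\frac{2w}{(1-t^2)\,s\Gamma}.\tag{6.2}
$$

In order to differentiate the expansion later, we solve (6.2) for real $t$ and complex $\zeta_0$ in a sector $|\arg\zeta_0|<\theta$, with $\theta$ small and fixed. The inverse $m(w)$ is analytic in a narrow sector around the positive axis, and $|\arg m|\le|\arg w|$ there. For $|\zeta|\le\epsilon$ and $w$ in this sector,

$$
\Gamma=(1+3m^2)\big(1+O(\epsilon)\big),\qquad
\frac{s^5}{\Gamma}=1+O\big(\epsilon|w|+\min(|w|,|w|^2)\big),\qquad\frac1{s\Gamma}=O(1).\tag{6.3}
$$

Introduce

$$
n_0(t)=\frac{(1+t)^2(2-t)}3,\qquad u=\frac{1+t}{1-t}.
$$

Near $t=-1$, iteration of the integrated equations (6.2) gives a unique solution with $n\sim\gamma_0n_0$. It is analytic in $\zeta_0$.

Suppose that $|n/(\gamma_0n_0)-1|\le\theta$ up to some value of $t$. Then $w$ lies in a narrow sector and $|w|$ is comparable to $\epsilon u$. The derivative $dx/dt$ has a small argument, so $|\zeta|$ decreases by (5.3). Integrating the second equation of (6.2) gives $\zeta/\zeta_0=1+O(\epsilon u)$. Since also $|\zeta/\zeta_0|\le1$, the right-hand side of the first equation equals

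$$
\gamma_0(1+\zeta_0)^2(1-t^2)\big(1+O(\epsilon u)\big).
$$

Now $\int_{-1}^t(1-t^2)\,u\,dt=(1+t)^3/3=O(n_0)$. Hence

$$
n=\gamma_0n_0\big(1+O(\epsilon)\big),\qquad w=\gamma_0\,\frac{(1+t)(2-t)}{3(1-t)}\big(1+O(\epsilon)\big).\tag{6.4}
$$

For small $\epsilon$ this improves on the supposition. The solution therefore extends to all $t<1$, and (6.4) holds uniformly.

### 6.2 The action to second order

Let $\delta(t)=\epsilon^2u+\min(\epsilon u,\epsilon^2u^2)$. Splitting the integral at $\epsilon u=1$ shows that $\int_{-1}^1(1-t^2)\,\delta\,dt=O(\epsilon^2\ell)$. From (6.3), and from integrating $dx/dt$ with (6.4), we get

$$
\frac{s^5}\Gamma=1+O(\delta),\qquad\frac{\zeta}{\zeta_0}=1-\frac{\bar p\gamma_0}{3}\big[u+2\ln(1+u)\big]+O(\delta).\tag{6.5}
$$

For $\epsilon u\ge1$ the second formula holds simply because $|\zeta/\zeta_0|\le1$. With the weight $(1-t^2)\,dt$, the functions $1$, $u$ and $\ln(1+u)$ have integrals $4/3$, $8/3$ and $10/9$. Thus

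$$
\int\zeta E^2d\tau=\frac43\zeta_0\Big(1-\frac{11}9\bar p\gamma_0\Big)+O(\epsilon^3\ell),\qquad\int\zeta^2E^2d\tau=\frac43\zeta_0^2+O(\epsilon^3).\tag{6.6}
$$

These determine the first term of (4.4), because

$$
P=-2(1-\bar p)\zeta+\big[1-2(1-\bar p)^2-\bar p(1-\bar p^2)\big]\zeta^2+O(\zeta^3).\tag{6.7}
$$

For the square, note that $\gamma s^3=\gamma_0(1+O(\epsilon u))$. Then (6.4) gives

$$
\Pi\equiv(s-h)\,\Xi=n-\frac{\gamma s^3}2(1+t)^2(1-t)=\frac{\gamma_0}6(1+t)^3+O\big(\epsilon^2(1+t)^2\big).\tag{6.8}
$$

Set $\psi(w)=1/[s(1+3m^2)]$, so that $1/(s\Gamma)=\psi(w)(1+O(\epsilon))$. This function satisfies $\psi=O((1+|w|)^{-1})$ and $d\psi/dw=O((1+|w|)^{-2})$.

With $w_1=2\gamma_0/[3(1-t)]$, eq. (6.4) says that $w=w_1+O(\epsilon(1+|w_1|))$. Moreover $\int dt/[(1-t)(1+|w_1|)]=O(\ell)$. Therefore

$$
2\int\Xi^2d\tau=2\int_{-1}^1\frac{\Pi^2\,dt}{s\Gamma(1+t)^3(1-t)}=\frac{\gamma_0^2}{18}\int_{-1}^1\frac{(1+t)^3}{1-t}\,\psi(w_1)\,dt+O(\epsilon^3\ell).\tag{6.9}
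$$

Write $(1+t)^3=8+[(1+t)^3-8]$. The bracket cancels the pole at $t=1$. In its contribution $\psi$ can be replaced by 1 with an error $O(\epsilon)$, and the result is $-44/3$. The other part integrates exactly, since $\psi\,dw/w=dm/(ms^3)$:

$$
8\int_{\gamma_0/3}^\infty\psi\,\frac{dw}w=8\Big[\operatorname{arsinh}\frac1m-\frac1s\Big]_{w=\gamma_0/3}=8\Big(\ln\frac6{\gamma_0}-1\Big)+O(\epsilon^2).
$$

Consequently

$$
2\int\Xi^2d\tau=\frac49\gamma_0^2\Big(\ln\frac6{\gamma_0}-\frac{17}6\Big)+O(\epsilon^3\ell).\tag{6.10}
$$

Collecting (6.6), (6.7) and (6.10), we obtain

$$
\boxed{\;\Delta=-\frac83(1-\bar p)\,\zeta_0+\frac{16}9\bar p^2\zeta_0^2\Big(\ln\frac3{\bar p\zeta_0}-b\Big)+O(\epsilon^3\ell),\;}\tag{6.11}
$$

$$
b=\frac{17}6-\frac{11}3(1-\bar p)-\frac3{4\bar p^2}\big[1-2(1-\bar p)^2-\bar p(1-\bar p^2)\big].\tag{6.12}
$$

The integrals converge locally uniformly in the sector, so $\Delta$ is analytic there. We may apply Cauchy's inequality on discs of radius proportional to $\zeta_0$. It shows that for real $\zeta_0$ the $j$-th derivative of the remainder is $O(\epsilon^{3-j}\ell)$.

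For $\xi\to\infty$ the linear term and the coefficient of the logarithm agree with [9]. The constant tends to $b=25/12$, whereas the formula of [9] corresponds to $35/12$.

Our value can be checked by another route. The relation for $dI/d\phi_0$ in [9] can be written as $dI=\sqrt6\,\pi^2Q\,d\ln\mathcal R^2$, where $\mathcal R^2$ is the limit of $a^2e^x$ at the singularity. Since $(x-\operatorname{arsinh}m)'=2\Xi/s$, we have

$$
\ln\mathcal R^2=x_0+\ln Q+\int\frac{2\Xi}{s}\,d\tau+\text{const}.
$$

At $\beta=0$ the method above gives $x_0+\ln Q\simeq\text{const}+(3/2-11/9)\gamma_0$, and the integral is approximately $\frac23\gamma_0(\ln(6/\gamma_0)-2)$. Integrating $d\Delta\simeq\frac43\gamma_0\,d\ln\mathcal R^2$ then reproduces $b=25/12$.

## 7 The absolute probability peak

We can now combine the two ranges of the field. For any $\xi\ge1$, eq. (6.11) shows that $\Delta$ is negative at small $\zeta_0$ and tends to zero as $\zeta_0\to0$. By (5.9), $\Delta$ is positive at large $\zeta_0$. It is continuous, so **the action attains an absolute minimum at a finite field, and every absolute minimum $\varphi_*$ satisfies**

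$$
\xi\varphi_*^2>6\xi\,e^{-4/(5\xi)}-1 .\tag{7.1}
$$

The lower bound on $N_*$ obtained from (7.1) and (5.4) increases with $\xi$, and at $\xi=15$ it equals $60.6$. Hence **$N_*>60$ for all $\xi\ge15$.**

Differentiating (6.11) twice gives

$$
\frac{d^2\Delta}{d\zeta_0^2}=\frac{32}9\bar p^2\Big(\ln\frac3{\bar p\zeta_0}-b-\frac32\Big)+O(\epsilon\ell).\tag{7.2}
$$

So $\Delta$ is strictly convex on an interval $0<\zeta_0\le\zeta_1$, with $\zeta_1$ independent of $\xi$. For sufficiently large $\xi$, (5.9) places all points with $\Delta\le0$ inside this interval. The absolute minimum is then **unique and nondegenerate**, and it is the only stationary point with $I\le I_\infty$. It satisfies

$$
\zeta_*\Big(\ln\frac3{\bar p\zeta_*}-b-\frac12\Big)=\frac{3(1-\bar p)}{4\bar p^2}\,\big(1+O(\zeta_*)\big).\tag{7.3}
$$

We have $(1-\bar p)^{-1}=12\xi+O(1)$ and $b=25/12+O(1/\xi)$. Also, (5.4) gives $N_*=3/(4\bar p^2\zeta_*)+O(\ln N_*)$. Substituting these into (7.3) yields

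$$
\boxed{\;N_*=12\,\xi\Big(\ln4N_*-\frac{31}{12}\Big)+O(\ln N_*),\qquad\xi\to\infty .\;}\tag{7.4}
$$

The peak is thus the large tree-level root found in [9], now shown to dominate the entire family. By the implicit function theorem it depends continuously on $\xi$. Every sufficiently large $N$ is therefore the most probable e-folding number for some coupling.

Since $I-I_\infty=72\pi^2\xi^2\Delta/\lambda$, the distribution concentrates at the absolute minimum as $\lambda\to0$. This holds for any finite measure on the family with positive continuous density, for example $dz_0$. A measure flat in $\phi_0$ needs a cutoff, because $\rho$ tends to a constant on the plateau.

The argument also covers the $\alpha$-attractor potentials $V=V_\infty(1-e^{-x/\sqrt\alpha})^2$ [15]. They obey (5.3) and (5.5) with the constant $p=\alpha^{-1/2}$. There are two cases.

- For $1<\alpha\le7/6$, the derivation goes through with $\beta=\alpha-1$ and with the term $\bar p(1-\bar p^2)$ omitted from (6.7) and (6.12). The absolute minimum exists. As $\alpha\to1$ it obeys (7.4), with $12\xi$ replaced by $2/(\alpha-1)$.
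- For $1/4\le\alpha\le1$, (5.5) gives $P\ge(p-1)(2\zeta-\zeta^2)+2p\zeta^3>0$. The action exceeds $I_\infty$ everywhere and approaches it as $\phi_0\to\infty$, so no finite field minimizes it.

The Starobinsky value $\alpha=1$ is therefore the threshold for the absolute peak.

## 8 Open inflation without loop corrections

The observationally relevant peak has $\zeta_*\sim10^{-2}$. Solving (7.3) without its remainder and using (5.4), we find:

| $\xi$ | 1.5 | 1.6 | 1.65 | 1.7 |
|---|---|---|---|---|
| $\zeta_*$ | 0.0142 | 0.0130 | 0.0124 | 0.0119 |
| $N_*$ | 55 | 61 | 63 | 66 |

These are second-order values, with relative corrections of order $\zeta_*$. We have not computed the constants in the remainder, or the value of $\xi$ above which Sect. 7 proves uniqueness. At $\xi=1.6$, the exact bound (7.1) gives only $\zeta_*<0.21$. Within that range, the location of the minimum rests on truncating (6.11).

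As an example, take $\xi=1.65$ and let the CMB pivot scale leave the horizon 55 e-folds before the end of inflation. Then $N_0\simeq60$, so $N_*\simeq63$ gives $\Omega_k$ of order $10^{-3}$. The standard slow roll formulae with scalar amplitude $2.1\times10^{-9}$ give

$$
\lambda\simeq1.4\times10^{-9},\qquad n_s\simeq0.965,\qquad r\simeq0.004 .\tag{8.1}
$$

The tilt lies within $1.5\sigma$ of the value $n_s=0.9692\pm0.0035$ found in the open fit of [12]. Eqs. (6.11) and (7.2) give the depth and width of the peak,

$$
I_\infty-I(\varphi_*)\simeq10^9,\qquad\delta N\simeq2\times10^{-3}.\tag{8.2}
$$

The initial condition is therefore sharply selected. The curvature is very sensitive to the coupling, since $dN_*/d\xi\simeq50$. Fixing $\Omega_k$ within a factor of $e$ requires fixing $\xi$ to about $0.01$. Thus $\Omega_k$ measures $\xi$, much as it measures a combination $\mathbf A$ of matter couplings in [9].

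The one-loop term of [9] would add $(\mathbf A/24\pi^2)\ln(1/\zeta_0)$ to $\Delta$. By (7.2), it has a negligible effect on the position of the peak when $|\mathbf A|\ll0.25$. The mechanism of [9] needs $\mathbf A\sim0.3$, whereas the present one works with $\mathbf A=0$.

## 9 Conclusions

For a quartic inflaton with nonminimal coupling $\xi\ge1$, the classical Hawking–Turok action has an absolute minimum at a finite field. It gives more than 60 e-folds for $\xi\ge15$. For large $\xi$ it is unique and follows (7.4). The second-order expansion puts it at $N\simeq60$ for $\xi\simeq1.6$. This realizes the possibility raised by Bousso and Linde, and it removes the singular loop term and the restriction to local peaks from Barvinsky's mechanism.

The conclusions hold within the prescription (2.1), and the coefficient of its boundary term matters. With the factor $1/3$ of Garriga's regularization [5], the coefficient $1-\bar p$ of the linear term in (6.11) becomes $1-\bar p/3$. The near cancellation is then lost, and this model has no peak deep in the slow roll domain.

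We have not addressed the admissibility of singular instantons [3], nor compared this family with other no-boundary saddles. We have also not computed the fluctuation prefactor. That calculation would have to treat the homogeneous zero mode which Gratton and Turok [8] found at the least-action instanton.
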